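# Optimal False Discovery Rate Control under Computational Budgets

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that only $n$ of $N$ $p$-values can be computed, and that every hypothesis has a free proxy that may depend on the $p$-values in any way. We determine, to first order, how many discoveries can be made under false discovery rate (FDR) control. The answer is the value of an explicit linear programme over rules that reject some hypotheses untested, test others and ignore the rest. A least favourable null distribution shows that no adaptive procedure can reliably exceed this value, even if it knows the law of the data. We give a single procedure that controls the FDR in finite samples and attains the value, uniformly over monotone proxies and asymptotically for every proxy. To attain it within tolerance $\varepsilon$ with probability $1-\delta$, for small $\delta$, a budget of order $\varepsilon^{-3}\log(N/n)\log(1/\delta)$ is both sufficient and necessary. With a good proxy, polylogarithmically many exact tests thus yield order $N$ discoveries, whereas existing budgeted active testing yields at most order $n$.

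**Keywords:** Active Testing, Auditing, Computational Constraints, False Discovery Rate, Least Favourable Distribution, Multiple Testing

## 1 Introduction

A multiple testing procedure normally starts from a complete list of $p$-values. When each entry requires an experiment or a long computation, the analyst must choose which entries to pay for. Cheap proxies often guide this choice.

(a) *Approximate computation.* An unadjusted regression stands in for a costly causal analysis of the same data (Xu et al., 2025).

(b) *Related studies.* Association statistics for one trait rank genetic variants for another trait measured in the same cohort (Kuang et al., 2025).

(c) *Predictive models.* A trained model forecasts the result of an assay before it is run.

In each case the proxy may be correlated with the exact $p$-value under the null, so it cannot be treated as independent side information.

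Formally, we observe $N$ arbitrary proxies and may query $n$ of the exact $p$-values. We ask for the largest number of discoveries compatible with FDR control, and for a procedure that achieves it without knowing how good the proxies are.

### 1.1 Related Work

Xu et al. (2025) introduced active $p$-values and $e$-values, which remain valid when the exact statistic is queried at random. For independent $p$-values and arbitrary proxies, they bound the FDR of the resulting Benjamini–Hochberg (BH) procedure by $\alpha\{1+\log(1/\alpha)\}$. Kuang et al. (2025), our starting point, enforce an exact budget and characterize admissible active statistics. They show that no query rule is pointwise best, and leave open how to learn the allocation so as to maximize discoveries. Neither paper bounds the power of general budgeted procedures. Oracle theory for FDR control (Sun and Cai, 2007) assumes that all statistics are observed.

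A second line of work certifies unexamined items by auditing a sample, when a query reveals the true label. It includes proxy-based selection (Kang et al., 2020; Zeighami et al., 2025), conformal selection (Jin and Candès, 2023; Polat et al., 2026) and probably approximately correct labelling (Candès et al., 2025). Auditing, importance sampling and two-threshold rules come from this literature; see also Marchant et al. (2026). Here a query reveals only a $p$-value, and the proxy may select spuriously small ones. To our knowledge, this literature also has no converse that covers all adaptive procedures for each data law.

We borrow several tools. Our bound on false discoveries is an interpolation bound from post hoc inference (Goeman and Solari, 2011; Blanchard et al., 2020). We treat the null proportion as in Storey (2002) and Genovese and Wasserman (2004). The change of measure in Theorem 3 is standard for bandits (Garivier et al., 2019).

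### 1.2 Our Contributions

First, we identify the frontier between budget and discoveries and prove that it binds every procedure (Theorem 1). Second, we attain it with one procedure that has a hard budget and finite-sample FDR control under arbitrary proxies (Theorem 2 and Corollaries 1 and 2). Third, we find the order of the smallest budget at which such uniform optimality is possible (Theorem 3).

The optimal allocation differs from the usual one. It rejects the most promising hypotheses without testing them, after a small audit, and spends the budget on the doubtful ones.

## 2 A Framework for Optimal Budgeted Testing

### 2.1 Problem Formulation

Hypothesis $i\in\{1,\dots,N\}$ has a proxy $X_i$ in a measurable space $\mathcal X$ and a $p$-value $P_i$. Assume $N\ge3$ and $1\le n\le N$. A *procedure with budget $n$* sees all proxies, may randomize, and queries at most $n$ $p$-values, one at a time and adaptively. It then rejects $R$ hypotheses, of which $V$ are null. Write $\mathrm{FDP}=V/(R\vee1)$ and $\mathrm{FDR}=\mathrm E(\mathrm{FDP})$.

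Let $\mathcal P_d$ be the class of models in which

1. every null $p$-value is superuniform, that is, $\mathrm{pr}(P_i\le t)\le t$ for all $t$;
2. the null $p$-values can be split into at most $d$ groups, with mutual independence within each group.

The case $d=1$ is independence, and larger $d$ allows local dependence. The proxies and the non-null $p$-values may be arbitrary functions of all the data. A procedure is *valid at level $\alpha$* if $\mathrm{FDR}\le\alpha$ throughout $\mathcal P_1$.

To study power, we let the pairs $(X_i,P_i)$ be independent with common law $G$. A *two-groups model for $G$* adds null labels so that the triples are independent and identically distributed and the null $p$-values are superuniform. Given the labels, such a model lies in $\mathcal P_1$. The law of $R$ depends only on $G$. Put

$$\eta_t(x)=\mathrm{pr}(P\le t\mid X=x),\qquad F(t)=\mathrm{pr}(P\le t),$$

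$$\pi_{G,\varepsilon}=\min\Big\{1,\ \inf_{0\le t<1}\frac{1-F(t)+\varepsilon}{1-t}\Big\},\qquad \pi_G=\pi_{G,0}.$$

The null proportion of any two-groups model for $G$ is at most $\pi_G$.

Algorithm 1 of Kuang et al. (2025) uses query probabilities $h_i$ with $\sum_i h_i=n$ and a parameter $\beta\in(0,1)$. An unqueried hypothesis receives the $p$-value $\min\{1,(1-h_i)/\beta\}$ or the $e$-value $\beta/(1-h_i)$. This limits its power, however good the proxy is.

**Proposition 1.** *That algorithm, followed by BH or e-BH at level $\alpha$, always has $R\le n+n/(1-\alpha\beta)$.*

*Remark 1.* FDR control imposes no such limit. Take $N=10^6$ with independent nulls, and let $B$ contain the $10^5$ hypotheses with the best proxies. Query $1000$ members of $B$, drawn with replacement, and reject all of $B$ if at most $40$ of the $p$-values exceed $0.001$.

If more than $8\%$ of $B$ exceeds $0.001$, Chernoff's bound shows that we reject with probability at most $e^{-10}$. More than $1500$ null $p$-values are at most $0.001$ with probability below $e^{-80}$. Outside these events $\mathrm{FDP}\le0.095$, so $\mathrm{FDR}<0.1$ for any proxy. If only $2\%$ of $B$ exceeds $0.001$, we make $10^5$ discoveries with probability above $0.99$. The bound in Proposition 1, with $\alpha=0.1$ and $\beta=0.5$, is below $2053$.

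### 2.2 Triage Rules and the Discovery Frontier

**Definition 1 (Triage rule).** A triage rule is a triple $(B,S,t)$, with measurable $B\subseteq S\subseteq\mathcal X$ and $t\in[0,1]$. It rejects without a query if $X\in B$. If $X\in S\setminus B$, it queries $P$ and rejects when $P\le t$. Otherwise it does nothing. For $\pi\in[0,1]$, its yield, error and cost are

$$
\begin{aligned}
r&=N\,\mathrm{pr}(X\in B)+N\,\mathrm{pr}(X\in S\setminus B,\ P\le t),\\
f_\pi&=\pi Nt+N\,\mathrm{pr}(X\in B,\ P>t),\\
c&=N\,\mathrm{pr}(X\in S\setminus B).
\end{aligned}
$$

The error counts every null below $t$ and every rejection above $t$ as a false discovery.

A *plan* is a finite mixture of rules, with weights summing to at most one. Each hypothesis draws its rule independently, and $r,f_\pi,c$ extend linearly to plans. Mixing matters because a weight $\theta$ reduces the term $\pi Nt$ to $\theta\pi Nt$. Selection by an untrusted proxy cannot do this.

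**Definition 2 (Frontier).** Let $\mathcal K_\pi$ be the closure of the set of triples $(r,f_\pi,c)$ of plans. It is compact and convex. Define

$$D_\pi(\alpha,n)=\max\{r:(r,f,c)\in\mathcal K_\pi,\ f\le\alpha r,\ c\le n\},\qquad D=D_{\pi_G}.$$

A *score* is a measurable map $s:\mathcal X\to\mathbb R$, with small values regarded as promising. A *threshold rule* for $s$ has $B=s^{-1}(I)$ and $S=s^{-1}(I')$, where $I\subseteq I'$ are lower intervals, possibly empty or all of $\mathbb R$. For a set $\mathcal S$ of scores, $D^{\mathcal S}_\pi$ is defined as above using only their threshold rules.

We call $G$ *monotone in $s$* if, for every $t$, $\eta_t(x)$ is a nonincreasing function of $s(x)$. This formalizes the direct and inverse signals of Kuang et al. (2025).

**Proposition 2.** *Let $\psi_{a,\lambda}(\eta)=\max\{0,\ a\eta-\lambda,\ a-1+\eta\}$ and*

$$\Gamma_\pi(a,\lambda)=N\sup_{0\le t\le1}\big[\mathrm E\,\psi_{a,\lambda}\{\eta_t(X)\}-\pi t\big].$$

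*Then, for $\alpha\in(0,1)$,*

$$D_\pi(\alpha,n)=\inf_{a>\alpha,\ \lambda\ge0}\frac{\Gamma_\pi(a,\lambda)+\lambda n}{a-\alpha}.\tag{1}$$

*If $G$ is monotone in some $s\in\mathcal S$, then $D^{\mathcal S}_\pi=D_\pi$.*

The three terms of $\psi_{a,\lambda}$ are the values of ignoring, testing and rejecting untested. If $P$ is a function of $X$, then $\eta_t\in\{0,1\}$ and $\Gamma_\pi$ does not depend on $\lambda$. In that case the frontier is the same for every budget.

### 2.3 Optimality among All Procedures

Triage rules are very special procedures. The next theorem shows that no other procedure does better.

**Theorem 1.** *Let $G$ be any law, let $\alpha\in(0,1)$ and let $k>D(\alpha,n)$. There is a two-groups model for $G$ in which every procedure with budget $n$ satisfies*

$$\mathrm{FDR}\ \ge\ \alpha\,\mathrm{pr}(R\ge k)-k^{-1/2}.$$

The model is explicit, and the procedure may know it. Hence a procedure that is valid at level $\alpha_0<\alpha$ makes $k$ discoveries with probability at most $(\alpha_0+k^{-1/2})/\alpha$. The term $\alpha_0/\alpha$ reflects gambling, since one may run a level-$\alpha$ procedure with that probability and otherwise reject nothing. For this reason we measure power by the number of discoveries made with high probability.

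## 3 Attaining the Frontier under a Budget Constraint

### 3.1 A Multiscale Pilot

Fix $0<\delta\le\varepsilon<\alpha<1$, an integer $d\ge1$ and a set $\mathcal S$ of $K$ scores. The main case is $K=1$. Put $\gamma=\varepsilon/200$ and

$$\mathcal T=\big\{(1+\gamma)^{-j}:0\le j\le\lceil\log N/\log(1+\gamma)\rceil\big\},\qquad L=K\{1+\lceil\log_2(N/n)\rceil\},$$

$$\ell=\log(40L|\mathcal T|/\delta),\qquad k_0=(d+L/\gamma)\,\ell/\gamma^2 .$$

For $K=1$,

$$k_0=O\big[\varepsilon^{-2}\{d+\varepsilon^{-1}\log(2N/n)\}\log(\delta^{-1}\log N)\big].$$

For each $s\in\mathcal S$, rank the hypotheses by increasing score, breaking ties by index. Let $\sigma(v)$ be the smallest of $n,2n,4n,\dots$ that is at least $v$. The pilot queries hypothesis $i$ independently with probability

$$q_i=\max_{s\in\mathcal S}\frac{\gamma n}{L\,\sigma\{\mathrm{rank}_s(i)\}}.$$

Each of the $L$ pairs of a score and a scale contributes at most $\gamma n/L$, so $\sum_iq_i\le\gamma n$.

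Let $M_{s,t}(v)$ count the $p$-values at most $t$ among the first $v$ ranks under $s$. Its estimate $\hat M_{s,t}(v)$ is the sum of $1/q_i$ over those of them that are in the pilot. For $v=N$ we omit $s$. Set

$$\hat\pi=\min\Big\{1,\ \min_{t\in\mathcal T,\ t<1}\frac{1-\hat M_t(N)/N+6\gamma}{1-t}\Big\}.$$

### 3.2 Budgeted Triage Algorithm

A *rank rule* $(s,u,v,t)$ has $s\in\mathcal S$, integers $0\le u\le v\le N$ and $t\in\mathcal T$. It rejects the first $u$ ranks and tests ranks $u+1,\dots,v$ at threshold $t$. Its empirical yield, error and cost are

$$r=u+M_{s,t}(v)-M_{s,t}(u),\qquad f=\hat\pi Nt+u-M_{s,t}(u),\qquad c=v-u.$$

Replacing $M$ by $\hat M$ gives $\hat r$ and $\hat f$. All of these extend linearly to plans of rank rules.

**Algorithm 1.** If $n<k_0$, reject nothing. Otherwise proceed as follows.

1. *Pilot.* Draw the pilot and compute $\hat M$ and $\hat\pi$.
2. *Allocation.* Find a plan $\hat\theta$ of rank rules that maximizes $\hat r$ subject to
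$$c\le(1-5\gamma)n,\qquad \hat f\le(\alpha-3\varepsilon/4)\hat r.$$
If the maximum is below $2k_0$, reject nothing.
3. *Execution.* Each hypothesis independently draws a rule from $\hat\theta$ and is treated as that rule prescribes for its rank. If it draws no rule, it is not rejected.

If an $(n+1)$th query is ever required, stop and reject nothing.

Step 2 is a linear programme with three constraints, so an optimal plan needs at most three rules.

### 3.3 False Discovery Rate Control and Power

**Theorem 2.** *Algorithm 1 makes at most $n$ queries on every run and has the following properties.*

1. *For every model in $\mathcal P_d$, $\mathrm{pr}(\mathrm{FDP}>\alpha-\varepsilon/2)\le\delta/2$. In particular, $\mathrm{FDR}\le\alpha$.*
2. *For any $G$, let $D^*=D^{\mathcal S}_{\pi_{G,\varepsilon}}(\alpha-\varepsilon,n)$. If $n\ge k_0$ and $D^*\ge3k_0$, then*
$$\mathrm{pr}\{R\ge(1-\varepsilon)D^*\}\ge1-\delta.$$

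The power guarantee is multiplicative. It therefore covers sparse problems with polylogarithmically many discoveries, as well as problems with far more discoveries than queries.

Let $\omega=\pi_{G,\varepsilon}-\pi_G$ denote the bias in estimating the null proportion. It is at most the proportion of non-nulls, and it tends to zero with $\varepsilon$ for fixed $G$. It is also at most $\varepsilon/(1-t)$ if the infimum defining $\pi_G$ is attained at $t$.

**Corollary 1 (Uniform optimality).** *Let $G$ be monotone in a score in $\mathcal S$, and let $n\ge k_0$ and $k\ge3k_0$. Suppose that some procedure with budget $n$, possibly designed for $G$, is valid at level $\alpha-4\varepsilon-\omega$ and makes at least $k$ discoveries with probability at least $1-\varepsilon$. Then Algorithm 1 makes at least $(1-\varepsilon)k$ discoveries with probability at least $1-\delta$.*

Monotonicity can be dropped asymptotically, and the proxy may then be multivariate.

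**Corollary 2 (Arbitrary proxies).** *Let the $\sigma$-field of $\mathcal X$ be countably generated. Suppose that $n/N\to b\in[0,1]$ and $n/(\log N\log\log N)\to\infty$. The inputs of Algorithm 1 can be chosen, without reference to $G$, so that for every fixed $G$, $\alpha'<\alpha$ and $\tau>0$,*

$$\mathrm{pr}\{R\ge D(\alpha',bN)-\tau N\}\to1.$$

The algorithm also handles $e$-values under arbitrary dependence, at the price of a factor of two in the level.

**Proposition 3.** *Let $P_i=\min(1,1/E_i)$, where $E_i\ge0$ and $\mathrm E(E_i)\le1$ for each null $i$. Run Algorithm 1 with $d=1$ and $\hat\pi=1$. Then $\mathrm{FDR}\le2\alpha$ under arbitrary dependence, and part 2 of Theorem 2 holds with $\pi_{G,\varepsilon}$ replaced by $1$.*

### 3.4 The Smallest Sufficient Budget

**Theorem 3.** *For each $\alpha\in(0,1)$ there are $c_\alpha,\varepsilon_\alpha>0$ with the following property. Let $0<\delta\le\varepsilon\le\varepsilon_\alpha$, $N\ge16n$ and $\mathcal X=\mathbb R$, and write $D^*=D_{\pi_{G,\varepsilon}}(\alpha-\varepsilon,n)$. Suppose that a procedure with budget $n$ is valid at level $\alpha$ and satisfies*

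$$\mathrm{pr}\{R\ge(1-\varepsilon)D^*\}\ge1-\delta$$

*for every $G$ that is monotone in $s(x)=x$ and has $D^*\ge n/2$. Then*

$$n\ \ge\ c_\alpha\,\varepsilon^{-3}\log(N/n)\log(1/\delta).$$

Algorithm 1 with $K=d=1$ meets these requirements when $n\ge6k_0$. For $\delta\le\min(\varepsilon,1/\log N)$, $k_0$ has the same order as the lower bound, so the bound is sharp up to a factor depending only on $\alpha$.

Each factor has a source. The best set to reject untested may lie at any of about $\log(N/n)$ scales. Auditing one scale takes about $\varepsilon^{-2}\log(1/\delta)$ queries. Only a fraction of order $\varepsilon$ of the budget can be spared for audits.

## 4 Discussion

Our results settle the first-order power of budgeted testing with independent null $p$-values and untrusted proxies. They do not conflict with the admissibility results of Kuang et al. (2025), which compare individual statistics pointwise. The gain comes from certifying a set of discoveries as a whole, so an untested rejection carries only a set-level guarantee.

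Several limitations remain. The constants in Algorithm 1 are chosen for a short proof and are too large for practical use, although Remark 1 shows that the mechanism works at realistic sizes. Theorem 3 shows that the condition on $n$ is sharp, but not the condition on $D^*$. If the null $p$-values are known to be valid conditionally on the proxies, more procedures are valid and the frontier may be higher. We also make no optimality claim under arbitrary dependence between hypotheses.

# Supplementary Material

## A Technical Proofs

### A.1 Proof of Proposition 1

BH rejects only $p$-values at most $\alpha$, and e-BH rejects only $e$-values at least $1/\alpha$. In either case an unqueried rejection requires $h_i\ge1-\alpha\beta$. Since $\sum_i h_i=n$, at most $n/(1-\alpha\beta)$ indices qualify. At most $n$ other hypotheses are queried. ∎

### A.2 Proof of Proposition 2

For a rule $(B,S,t)$,

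$$ar-f_\pi-\lambda c=N\,\mathrm E\big[1_B(X)\{a-1+\eta_t(X)\}+1_{S\setminus B}(X)\{a\eta_t(X)-\lambda\}\big]-\pi Nt.$$

Maximizing pointwise in $X$ and then over $t$ gives

$$\Gamma_\pi(a,\lambda)=\max_{\mathcal K_\pi}(ar-f-\lambda c).$$

Every feasible point thus satisfies $(a-\alpha)r\le ar-f\le\Gamma_\pi(a,\lambda)+\lambda n$. This proves "$\le$" in (1).

Conversely, let $k>D_\pi(\alpha,n)$. The compact convex set $\{(r,\alpha r-f,n-c):(r,f,c)\in\mathcal K_\pi\}$ is disjoint from $[k,\infty)\times[0,\infty)^2$. Strict separation gives $y_1,y_2,y_3\ge0$ such that

$$\max_{\mathcal K_\pi}\{y_1r+y_2(\alpha r-f)+y_3(n-c)\}<y_1k.$$

Increasing $y_2$ slightly preserves this inequality, so we may normalize $y_2=1$. Evaluating at $0\in\mathcal K_\pi$ shows that $y_1>0$. With $a=\alpha+y_1$ and $\lambda=y_3$, we obtain

$$\Gamma_\pi(a,\lambda)+\lambda n<(a-\alpha)k.\tag{A.1}$$

This proves (1).

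The same duality applies to threshold rules, so for the last claim it suffices to show that they give the same $\Gamma_\pi$. For $a\le1$, the three lines defining $\psi_{a,\lambda}$ have slopes $0\le a\le1$. The maximizing sets $B$ and $S$ can therefore be taken to be upper level sets of $\eta_t$. Under monotonicity they form a threshold rule. For $a>1$, the choice $B=\mathcal X$ is optimal. ∎

### A.3 Proof of Theorem 1

Write $\pi=\pi_G$. If $\pi\le\alpha$, the rule $(\mathcal X,\mathcal X,1)$ gives $D(\alpha,n)=N$. Then $R\ge k$ is impossible, and the model with no nulls suffices. Assume from now on that $\pi>\alpha$.

*Step 1: multipliers.* Choose $(a,\lambda)$ satisfying (A.1). We may take $a\le1$. Indeed, if $a>1$, the rule $(\mathcal X,\mathcal X,1)$ gives $\Gamma_\pi(a,\lambda)\ge(a-\pi)N$, and hence

$$k>N\frac{a-\pi}{a-\alpha}\ge N\frac{1-\pi}{1-\alpha}.$$

By the definition of $\pi_G$, $\Gamma_\pi(1,0)=N\sup_t\{F(t)-\pi t\}\le N(1-\pi)$. So $(1,0)$ also satisfies (A.1).

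Write $\psi=\psi_{a,\lambda}$ and $\Gamma=\Gamma_\pi(a,\lambda)\ge0$. The function $\psi$ is convex, with $\psi(0)=0$ and $0\le\psi'\le1$.

*Step 2: the least favourable null.* Represent $P$ as the conditional quantile of a uniform variable $U$ independent of $X$, so that $P\le t$ if and only if $U\le\eta_t(X)$. Put $w_0=\psi'(U)$. Then

$$N\,\mathrm E(w_0;P\le t)=N\,\mathrm E\,\psi\{\eta_t(X)\}\le\Gamma+\pi Nt.\tag{A.2}$$

Call $\chi:[0,1]\to[0,1]$ a *step* if it is zero below some point and one above it. Its value at that point is arbitrary, which allows atoms of $P$ to be split.

First we remove mass from the smallest $p$-values. Choose a step $\chi_1$ such that $w_1=w_0\chi_1(P)$ satisfies

$$N\,\mathrm E(w_0-w_1)=\min\{\Gamma,N\,\mathrm E(w_0)\}.$$

For $t$ below the jump, $\mathrm E(w_1;P\le t)=0$. For other $t$, all the removed mass has $P\le t$. Thus (A.2) gives $\mathrm E(w_1;P\le t)\le\pi t$ for every $t$, and in particular $\mathrm E(w_1)\le\pi$.

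Next we add mass at the largest $p$-values. Choose a step $\chi_2$ such that $w=w_1+(1-w_1)\chi_2(P)$ has mean $\pi$. For $t$ below its jump, $\mathrm E(w;P\le t)=\mathrm E(w_1;P\le t)\le\pi t$. For other $t<1$,

$$\mathrm E(w;P>t)=1-F(t)\ge\pi(1-t).$$

Hence $\mathrm E(w;P\le t)\le\pi t$ for every $t$. Declare hypothesis $i$ null with probability $w^{(i)}=w(X_i,U_i)$, independently over $i$. The null $p$-values are then superuniform, so this is a two-groups model for $G$.

*Step 3: the value of each action.* Let $g(x)=\mathrm E(w_0-w_1\mid X=x)$. Then $0\le g\le1$ and $N\,\mathrm E\,g(X)\le\Gamma$. We have $w\ge w_1$ and $\mathrm E(w_0\mid X)=\psi(1)\ge a$. Since $\psi'$ is nondecreasing,

$$\int_0^1\{a-\psi'(u)\}_+\,du=\max_{0\le\eta\le1}\{a\eta-\psi(\eta)\}\le\lambda.$$

It follows that

$$\{a-\mathrm E(w\mid X)\}_+\le g(X),\qquad \mathrm E\{(a-w)_+\mid X\}\le\lambda+g(X).\tag{A.3}$$

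*Step 4: adaptive procedures.* We may assume that no hypothesis is queried twice. Let $Q$ be the queried set. Let $\mathcal F$ be generated by the proxies, the random seed and $(U_i)_{i\in Q}$, and put $W=\mathrm E(V\mid\mathcal F)$. The rejection set is $\mathcal F$-measurable, so $\mathrm{FDR}=\mathrm E\{W/(R\vee1)\}$.

Each query is chosen from earlier information. Hence, given $\mathcal F$, the unqueried $U_i$ remain uniform. The conditional null probability of hypothesis $i$ is therefore $w^{(i)}$ for $i\in Q$ and $\mathrm E(w^{(i)}\mid X_i)$ otherwise. Summing over the rejected hypotheses gives

$$aR-W\le Y:=\sum_{i\in Q}(a-w^{(i)})_++\sum_{i\notin Q}\{a-\mathrm E(w^{(i)}\mid X_i)\}_+.\tag{A.4}$$

Define

$$\Xi=\sum_{i\in Q}\big[(a-w^{(i)})_+-\mathrm E\{(a-w^{(i)})_+\mid X_i\}\big],\qquad Z=\Xi+\sum_{i=1}^N\{g(X_i)-\mathrm E\,g(X)\}.$$

By (A.3) and (A.1),

$$Y\le\Gamma+\lambda n+Z\le(a-\alpha)k+Z.$$

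Given the proxies, $\Xi$ is a martingale sum in the order of the queries. A variable in $[0,1]$ has variance at most its mean, so (A.3) gives $\mathrm E(\Xi^2)\le\lambda n+\Gamma$. The second part of $Z$ is uncorrelated with $\Xi$ and has variance at most $\Gamma$. Thus $\mathrm E(Z)=0$ and $\mathrm E(Z^2)\le2k$, which gives $\mathrm E(Z_+)=\mathrm E|Z|/2\le k^{1/2}$.

On $\{R\ge k\}$, since $Y\ge0$,

$$W/R\ge a-Y/k\ge\alpha-Z_+/k.$$

Taking expectations on this event proves the theorem. ∎

### A.4 Proof of Theorem 2

The budget holds by construction, and there is nothing more to prove if $n<k_0$. Assume $n\ge k_0$. We repeatedly use

$$d\ell/\gamma\le\gamma k_0,\qquad L\ell/\gamma^2\le\gamma k_0,\qquad 1/\gamma\le k_0\le n\le N,\qquad \gamma<1/200.$$

**Lemma 1.** *Let $\zeta_1,\dots,\zeta_m\in[0,b]$ have partial sums $S_v$, with means $\mu_v$.*

1. *If the variables are independent, then with probability at least $1-2e^{-\ell}$, $|S_v-\mu_v|\le\gamma\mu_v+b\ell/\gamma$ for all $v$.*
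2. *If they split into $d$ groups, with independence within each group, then $S_m\le(1+\gamma)\mu_m+db\ell/\gamma$ with probability at least $1-e^{-\ell}$.*

*Proof.* By scaling, take $b=1$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\mathrm E(e^{\pm\gamma\zeta_i})\le\exp\{(\pm\gamma+\gamma^2)\mathrm E\zeta_i\}$. Under independence, the processes $\exp\{\pm\gamma(S_v-\mu_v)-\gamma^2\mu_v\}$ are therefore supermartingales. Ville's inequality gives part 1. For part 2, Hölder's inequality over the groups, as in Janson (2004), gives $\mathrm E\exp[\{\gamma(S_m-\mu_m)-\gamma^2\mu_m\}/d]\le1$. Now apply Markov's inequality. ∎

Each part of the theorem uses Lemma 1 at most $L|\mathcal T|+|\mathcal T|+7$ times. The total failure probability for each part is thus at most $18L|\mathcal T|e^{-\ell}\le\delta/2$. We argue on the event that none of these applications fails.

*Step 1: the pilot.* Condition on the data. For each score, each $t\in\mathcal T$ and each scale $\sigma$, the summands of $\hat M_{s,t}$ in the first $\sigma$ ranks are independent and at most $L\sigma/(\gamma n)$. Since $\sigma(v)\le n+2v$, Lemma 1 gives, for all $s,t,v$,

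$$|\hat M_{s,t}(v)-M_{s,t}(v)|\le\gamma\{M_{s,t}(v)+k_0+2k_0v/n\}.\tag{A.5}$$

In particular, $|\hat M_t(N)-M_t(N)|\le4\gamma N$. Lemma 1 also bounds the size of the pilot by $(1+\gamma)\gamma n+\gamma n\le3\gamma n$.

The right side of (A.5) increases with $v$. For a rank rule, $M_{s,t}(v)\le r$ and $v\le c+r$. Averaged over any plan with $c\le n$, the right side of (A.5) at either $u$ or $v$ is therefore at most $3\gamma(r+k_0)$. Thus

$$|\hat r-r|\le6\gamma(r+k_0),\qquad|\hat f-f|\le3\gamma(r+k_0).$$

In particular, $\hat r\ge2k_0$ implies $r\ge k_0$. For every plan with $c\le n$ and $r\ge k_0$,

$$|\hat r-r|\le12\gamma r,\qquad|\hat f-f|\le6\gamma r.\tag{A.6}$$

*Step 2: execution.* Suppose that $\hat\theta$ is executed, so that its yield satisfies $r\ge k_0$. For the moment ignore the stopping clause. Given the data and the pilot, the number of new queries, $R$ and $V$ are sums of independent indicators. Write $\mu_V$ for the conditional mean of $V$.

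By Lemma 1, the number of new queries is at most $(1+\gamma)(1-5\gamma)n+\gamma n\le(1-3\gamma)n$. The stopping clause is therefore not triggered. Moreover,

$$R\ge(1-2\gamma)r,\qquad V\le(1+\gamma)\mu_V+\gamma k_0.\tag{A.7}$$

*Step 3: proof of part 1.* Let $N_0$ be the number of nulls, and let $N_0(t)$ be the number of null $p$-values at most $t$. Part 2 of Lemma 1 gives

$$N_0(t)\le(1+\gamma)N_0t+\gamma k_0\qquad(t\in\mathcal T).\tag{A.8}$$

This event does not involve the proxies. Since $N_0\le N_0(t)+N-M_t(N)$,

$$N_0(1-t)\le N-M_t(N)+2\gamma N\le N-\hat M_t(N)+6\gamma N.$$

Hence $N_0\le\hat\pi N$.

A rank rule rejects at most $N_0(t)+u-M_{s,t}(u)$ nulls, so $\mu_V\le(1+\gamma)f+\gamma k_0$. Put $\alpha_1=\alpha-3\varepsilon/4$. Feasibility of $\hat\theta$ and (A.6) give $f\le(\alpha_1+18\gamma)r$. By (A.7),

$$V\le(1+\gamma)^2f+3\gamma k_0\le(\alpha_1+24\gamma)r,$$

and so $\mathrm{FDP}\le\alpha_1+27\gamma\le\alpha-\varepsilon/2$. If no plan is executed, the FDP is zero. Finally, $\mathrm{FDR}\le\alpha-\varepsilon/2+\delta/2\le\alpha$.

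*Step 4: $\hat\pi\le\pi_{G,\varepsilon}$ under $G$.* For $t\in[0,1]$, let $t^+$ be the smallest point of $\mathcal T$ that is at least $t$. Then $t^+\le(1+\gamma)t+1/N\le t+2\gamma$. Lemma 1 gives $M_t(N)/N\ge F(t)-2\gamma$ for all $t\in\mathcal T$.

Since $\hat\pi\le1$, it suffices to consider $t$ with $1-F(t)+\varepsilon\le1-t$. For such $t$ we have $t^+<1$, and

$$\hat\pi\le\frac{1-F(t)+12\gamma}{1-t-2\gamma}\le\frac{1-F(t)+14\gamma}{1-t}\le\frac{1-F(t)+\varepsilon}{1-t}.$$

The middle step adds $2\gamma$ to the numerator and denominator of a ratio that is at most one.

*Step 5: proof of part 2.* By the definition of $D^*$, there is a fixed plan of threshold rules whose population values, computed with $\pi=\pi_{G,\varepsilon}$, satisfy

$$r^*\ge(1-\gamma)D^*,\qquad f^*\le(\alpha-\varepsilon+\gamma)r^*,\qquad c^*\le(1+\gamma)n.$$

Replace each threshold $t$ by $t^+$. The yield does not fall, the cost is unchanged, and the error becomes at most $(1+\gamma)f^*+1$. Since $1\le\gamma r^*$, the new plan satisfies $f^*\le(\alpha-\varepsilon+3\gamma)r^*$.

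Each of its rules $(B,S,t)$ acts as a rank rule, with $u=\#\{i:X_i\in B\}$ and $v=\#\{i:X_i\in S\}$. For the resulting plan, $r$, $c$ and the weighted sum of the terms $u-M_{s,t}(u)$ are sums of $N$ independent variables in $[0,1]$. Their means are the corresponding population values. Lemma 1 and Step 4 give

$$r\ge(1-2\gamma)r^*,\qquad c\le(1+4\gamma)n,$$

$$f\le(1+\gamma)f^*+\gamma k_0\le(\alpha-\varepsilon+5\gamma)r^*\le(\alpha-\varepsilon+8\gamma)r.$$

Multiply all the weights by $1-9\gamma$. This preserves $f/r$ and gives $c\le(1-5\gamma)n$ and $r\ge(1-12\gamma)D^*\ge k_0$. By (A.6),

$$\hat f\le(\alpha-\varepsilon+27\gamma)\hat r\le\alpha_1\hat r,\qquad \hat r\ge(1-24\gamma)D^*\ge2k_0.$$

This plan is therefore feasible in Algorithm 1. It follows that $\hat\theta$ is executed and has $\hat r\ge(1-24\gamma)D^*$. By (A.6) and (A.7), $R\ge(1-38\gamma)D^*\ge(1-\varepsilon)D^*$. ∎

### A.5 Proof of Corollary 1

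Put $\alpha'=\alpha-\varepsilon-\omega$, so that the competitor is valid at level $\alpha'-3\varepsilon$. If $k>D(\alpha',n)$, then Theorem 1 and $k\ge\varepsilon^{-2}$ give a model in which its FDR is at least $\alpha'(1-\varepsilon)-\varepsilon\ge\alpha'-2\varepsilon$. This is a contradiction, so $k\le D(\alpha',n)$.

We claim that $D(\alpha',n)\le D_{\pi_{G,\varepsilon}}(\alpha'+\omega,n)$. If $\pi_G\le\alpha'$, the right side equals $N$. Otherwise every plan satisfies $f_{\pi_{G,\varepsilon}}\le(1+\omega/\pi_G)f_{\pi_G}$, and $(1+\omega/\pi_G)\alpha'\le\alpha'+\omega$. The claim follows by passing to limits of plans.

Proposition 2 now gives $D^*\ge k\ge3k_0$, and Theorem 2 applies. ∎

### A.6 Proof of Corollary 2

Take a countable algebra that generates the $\sigma$-field, and enumerate its nested pairs $B\subseteq S$. The score $2-1_B-1_S$ has both $(B,S,t)$ and $(B,B,t)$ as threshold rules. Use the first $K$ of these scores and a fixed $d$. Let $K\to\infty$ and $\varepsilon=\delta\to0$ so slowly that $k_0=o(n)$.

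The number $\rho=D(\alpha',bN)/N$ does not depend on $N$, and we may assume $\rho>0$. Fix a small $\kappa>0$. Sets in the algebra approximate all measurable sets in $G$-measure. There is thus a fixed plan built from such sets with

$$r\ge(\rho-\kappa)N,\qquad f_{\pi_G}\le(\alpha'\rho+\kappa)N,\qquad c\le(b+\kappa)N.$$

For large $N$, its scores belong to $\mathcal S$, $n\ge(b-\kappa)N$ and $\pi_{G,\varepsilon}\le\pi_G+\kappa$.

Move weight from the rules $(B,S,t)$ to $(B,B,t)$ until $c\le n$. This leaves the error unchanged and lowers $r$ by no more than it lowers $c$. The new plan has $r\ge(\rho-3\kappa)N$ and $f_{\pi_{G,\varepsilon}}\le(\alpha'\rho+2\kappa)N$. For small $\kappa$ and large $N$, this error is at most $(\alpha-\varepsilon)r$. Hence $D^*\ge(\rho-3\kappa)N\ge3k_0$, and Theorem 2 completes the proof. ∎

### A.7 Proof of Proposition 3

Let $\bar E=\max\{1,N^{-1}\sum_{i\text{ null}}E_i\}$, so that $\mathrm E(\bar E)\le2$. For $t<1$, $P_i\le t$ implies $1\le tE_i$. Thus $N_0(t)\le Nt\bar E$ for all $t\le1$.

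Use this in place of (A.8), which was the only use of independence in part 1 of Theorem 2. It gives $\mu_V\le\bar Ef$, and hence $\mathrm{FDP}\le\bar E(\alpha-\varepsilon/2)$ outside an event of probability at most $\delta/2$. Therefore $\mathrm{FDR}\le2\alpha$. The proof of part 2 is unchanged, except that Step 4 is not needed. ∎

### A.8 Proof of Theorem 3

Put

$$a=(1+\alpha)/2,\qquad \lambda=a(1-a),\qquad \xi=48\varepsilon/(\alpha\lambda).$$

Note that $a-\alpha=1-a\le1/2$. Below, "small $\varepsilon$" means $\varepsilon\le\varepsilon_\alpha$. In particular we require $\xi\le\min(a/4,1-a)$ and $\varepsilon\le\min(\alpha/2,\lambda/12)$.

*Step 1: construction.* Let $J=\lfloor\log_2(N/n)\rfloor-3$, so that $J\ge\log_2(N/n)/5$. Let $x_j=2^{j+1}n$, which gives $x_J\le N/4$. Set

$$\pi=1-(1-a)x_J/N\ge7/8,\qquad t_j=\frac{3ax_j}{4\pi N}<\frac12\quad(1\le j\le J+1).$$

Under $G_0$, $X$ is uniform on $[0,N]$ and $P$ is drawn as in the table. Each entry lists a value of $P$, its probability and the probability $w$ that the hypothesis is null given that value.

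| Region of $X$ | First entry | Second entry |
|---|---|---|
| Block $0$: $[0,x_0]$ | $0$; $\ 1-a$; $\ w=0$ | $t_1$; $\ a$; $\ w=1$ |
| Block $j$: $(x_{j-1},x_j]$, $1\le j\le J$ | $t_j$; $\ 1-a/2$; $\ w=a/(2-a)$ | $t_{j+1}$; $\ a/2$; $\ w=1$ |
| $(x_J,N]$ | $1$; $\ 1$; $\ w=1$ | none |

Every block has null fraction $a$, so the overall null proportion is $\pi$. For $1\le j\le J$,

$$N\,\mathrm E(w;P\le t_j)=ax_{j-1}+\tfrac a2(x_j-x_{j-1})=\tfrac34ax_j=\pi Nt_j.$$

Also $N\,\mathrm E(w;P\le t_{J+1})=ax_J\le\pi Nt_{J+1}$. The table therefore defines a two-groups model for $G_0$.

For $1\le j\le J$, obtain $G_j$ from $G_0$ by moving conditional probability $\xi$ from $t_{j+1}$ to $t_j$ in block $j$. All these laws are monotone. Under $G_0$ we have $1-F(t_J)=\pi(1-t_J)$, and under $G_j$ the left side is no larger. Hence $\pi_{G_j,\varepsilon}\le\pi+2\varepsilon$ for $0\le j\le J$.

*Step 2: the required yields.* Put $\xi_0=0$ and $\xi_j=\xi$ for $j\ge1$. Under $G_j$, mix two rules.

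The first is $(\emptyset,[0,x_0],0)$, with weight $1/2$. It contributes cost $n$, yield $(1-a)n$ and no error.

The second is $([0,x_m],[0,x_m],t_m)$, where $m=\max(j,1)$, with weight $y/x_m$. It contributes no cost and yield $y$. Its error is at most

$$\frac y{x_m}\Big\{(\pi+2\varepsilon)Nt_m+\Big(\frac a2-\xi_j\Big)\frac{x_m}2\Big\}\le y\,(a+2\varepsilon-\xi_j/2).$$

The plan is feasible at level $\alpha-\varepsilon$ for

$$y=\frac{(\alpha-\varepsilon)(1-a)n}{1-a+3\varepsilon-\xi_j/2}.$$

Indeed, $y\le2n$, so the second weight is at most $1/2$. Using $1/(1+z)\ge1-z$ for $z>-1$, we find

$$D^*\ge(1-a)n+y\ge\Big(a-\frac{4\varepsilon}{1-a}+\frac{\alpha\xi_j}2\Big)n.$$

For small $\varepsilon$, the last bracket lies in $[1/2,1]$. Define

$$r_0=\Big(a-\frac{5\varepsilon}{1-a}\Big)n,\qquad r_1=r_0+\frac{\alpha\xi n}2\le n.$$

Write $\mathrm{pr}_j$ for probability under $G_j$. The assumed power guarantee gives

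$$\mathrm{pr}_0(R\ge r_0)\ge1-\delta,\qquad \mathrm{pr}_j(R<r_1)\le\delta\quad(1\le j\le J).\tag{A.9}$$

*Step 3: audits are costly.* Work in the two-groups model for $G_0$, and let $A_j$ be the number of queries in block $j$. Since $\mathrm E(w\mid X)\ge a$, the argument for (A.4) gives $aR-W\le Y$, where $Y=\sum_{i\in Q}(a-w^{(i)})_+\in[0,n]$.

The conditional mean of $(a-w)_+$ is $\lambda$ in block $0$, $\lambda/2$ in blocks $1,\dots,J$, and zero beyond. Therefore

$$\mathrm E(Y)\le\lambda n-\frac\lambda2\sum_{j=1}^J\mathrm E(A_j).\tag{A.10}$$

Validity, (A.9) and $\delta\le\varepsilon$ imply

$$\alpha\ge\mathrm E(a-Y/R;\,R\ge r_0)\ge a-\varepsilon-\frac{\mathrm E(Y)}{r_0}+\Big(\frac1{r_0}-\frac1{r_1}\Big)\mathrm E(Y;R\ge r_1).$$

Multiply by $r_0$, and use $(a-\alpha-\varepsilon)r_0\ge(\lambda-6\varepsilon)n$ and $1-r_0/r_1\ge\alpha\xi/2$. This yields

$$\mathrm E(Y)\ge(\lambda-6\varepsilon)n+\frac{\alpha\xi}2\,\mathrm E(Y;R\ge r_1).\tag{A.11}$$

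Comparing (A.10) with (A.11) gives

$$\sum_{j=1}^J\mathrm E(A_j)\le\frac{12\varepsilon n}\lambda,\qquad \mathrm E(Y;R\ge r_1)\le\frac{12\varepsilon n}{\alpha\xi}=\frac{\lambda n}4.\tag{A.12}$$

By (A.11), $\mathrm E(Y)\ge\lambda n/2$. Since $Y\le n$, we conclude that $\mathrm{pr}_0(R<r_1)\ge\lambda/4$.

*Step 4: audits are necessary.* Let $\mathrm{kl}$ denote the Kullback–Leibler divergence between Bernoulli laws. The laws $G_0$ and $G_j$ differ only in the answers to queries in block $j$. By the chain rule, the divergence of the procedure's observations under $G_0$ from those under $G_j$ is

$$\mathrm E(A_j)\,\mathrm{kl}(a/2,\,a/2-\xi)\le16\xi^2\,\mathrm E(A_j).$$

Here we used $\mathrm{kl}(p,q)\le(p-q)^2/\{q(1-q)\}$.

Apply the data-processing inequality to the event $\{R<r_1\}$, together with $\mathrm{kl}(p,q)\ge p\log(1/q)-\log2$. By Step 3 and (A.9), for small $\varepsilon$,

$$16\xi^2\,\mathrm E(A_j)\ge\frac\lambda4\log(1/\delta)-\log2\ge\frac\lambda8\log(1/\delta).$$

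Summing over $j$ and using (A.12) gives

$$n\ge\frac{\lambda^2J\log(1/\delta)}{1536\,\varepsilon\,\xi^2}.$$

Since $\xi=48\varepsilon/(\alpha\lambda)$ and $J\ge\log_2(N/n)/5$, this is the stated bound. ∎
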